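\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\Lie}{\mathcal L}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Canonical electrodynamics in Ashtekar-Barbero variables\\ from closure of the constraint algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the first class Hamiltonian constraints for gravity, photons and fermions in Ashtekar-Barbero variables, within a class that is affine in the spatial curvature and in the derivative of the fermion field and has an arbitrary non-derivative part. The fermions start in an arbitrary representation of $SU(2)\times U(1)$. Gamma matrices, Lorentz invariance and the structure functions are not assumed. Closure alone forces spin one half, the Clifford algebra and Lorentzian signature. Whenever the electromagnetic Legendre transform exists, the solutions are exactly the constraints of an explicit family of locally Lorentz invariant actions. This family contains Holst gravity with quantum-electrodynamic matter, together with Pauli terms, nonlinear electrodynamics and nonlinear fermionic kinetic terms. We obtain the constraint algebra off shell, and a necessary and sufficient condition for parity invariance on the whole phase space.
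\end{abstract}

\section{Introduction}

Charged fermions and light are among the first forms of matter that a canonical theory of gravity must describe. In loop quantum gravity they live on a phase space from which the time gauge has removed the Lorentz boosts. The Hamiltonian constraint on this phase space is often simplified or modified, both before quantization and in effective models. One therefore needs to know which Hamiltonian constraints are consistent, and whether the boosts are recovered for all of them.

Earlier work on fermions starts from a chosen covariant action. Nelson and Teitelboim treated the Einstein-Dirac system \cite{NT}, and connection formulations were developed in \cite{QSD,BD,Date,RMC}. Fragomeno and Rastgoo \cite{FR} gave the constraints, equations of motion and parity properties of canonical electrodynamics (CED), that is, Holst gravity minimally coupled to interacting Dirac and Maxwell fields. They do not evaluate the bracket of two Hamiltonian constraints. The full algebra has since been obtained by Duque for a non-minimally coupled Dirac field without the time gauge \cite{Duque}, and by Thiemann for Weyl fields in tetrad gravity \cite{Thiemann}. These results show that particular constraints are consistent, but do not say which others are.

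The converse question goes back to Hojman, Kucha\v{r} and Teitelboim \cite{HKT}, who derived vacuum gravity from the hypersurface deformation algebra. Teitelboim added bosonic matter \cite{Teit}. In \cite{BFO,AM} the prescribed algebra was replaced by the weaker demand of closure. For nonlinear electrodynamics in flat space, the corresponding condition is known to express Lorentz invariance \cite{DS}. Anderson's review \cite{Anderson} records that fermions had not been included in the derivation from the algebra, and we know of no later treatment.

In this work we solve the converse problem for CED within the class \eqref{class} below. The fermions carry only an $SU(2)\times U(1)$ representation, and we ask only that the constraints be first class. We find all solutions, without expanding in any coupling, and reconstruct their covariant actions. The theory of \cite{FR} is one member of the resulting family. The main step is to read off a vector field on the space of fermion values from the kinetic term, and to show that closure turns it into a boost generator. For tensor fields on a given spacetime, the relation between lapse gradients and boosts is due to Kucha\v{r} \cite{Kuchar}. Here the boosts have to be constructed, and they may act nonlinearly.

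Section \ref{sec:AB} fixes the gravitational variables. Section \ref{sec:F} introduces the class of constraints and derives the Lorentz algebra and the spin of the fermions. Section \ref{sec:CED} completes the classification, constructs the actions and treats parity. We conclude in Sec.~\ref{sec:D}. The appendices contain two algebraic lemmas and the Poisson bracket computation.

\section{Brief overview of Ashtekar-Barbero variables}\label{sec:AB}

Let $e^i_a$ be the cotriad, $h$ the determinant of the spatial metric and $E^a_i=\sqrt h\,e^a_i$. Let $\omega_{aij}$ be the torsion-free spin connection and $\Gamma^i_a=-\frac12\epsilon_{ijk}\omega_{ajk}$. The Ashtekar-Barbero connection \cite{Barbero} is
\begin{equation}
A^i_a=\Gamma^i_a+\beta K^i_a,\qquad \{A^i_a(x),E^b_j(y)\}=\kappa\beta\,\delta^i_j\delta^b_a\,\delta(x,y),
\end{equation}
with $\kappa=8\pi G$. Throughout, $\Gamma^i_a$ depends on the triad alone, so no variable has an implicit dependence on the fermions. Tensors are written in frame components $i,j,\dots$. The symbols $\nabla_i$, $R$ and $G_{ij}$ denote the spatial Levi-Civita derivative, scalar curvature and Einstein tensor. Smearing functions have compact support.

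Put $K_{ij}=K^i_ae^a_j$, $K=K_{ii}$ and $\delta e^i_a=u_{ij}e^j_a$. Up to an exact term, the symplectic potential is
\begin{equation}\label{pot}
-\frac1\kappa\int K^i_a\,\delta E^a_i=\int\!\sqrt h\,(P_{ij}+L_{ij})u_{ij},\qquad
P_{ij}+L_{ij}=\frac1\kappa(K_{ji}-K\delta_{ij}),
\end{equation}
where $P_{ij}$ is symmetric and $L_{ij}$ antisymmetric. We write the DeWitt kinetic term as
\begin{equation}
T(P)=\frac\kappa2\Big(P_{ij}P_{ij}-\frac12P_{ii}P_{jj}\Big).
\end{equation}
Expanding the curvature $\mathcal F(A)$ about $\mathcal F(\Gamma)$ gives the usual vacuum constraint, divided by $\sqrt h$, in the form
\begin{align}
\cH_{\rm AB}&=\frac{1}{2\kappa}\epsilon_{ijk}e^a_ie^b_j\Big[\mathcal F^k_{ab}(A)-(1+\beta^2)\epsilon_{kmn}K^m_aK^n_b\Big]\nonumber\\
&=-\frac{R}{2\kappa}+T(P)-\frac\kappa2L_{ij}L_{ij}+\beta\epsilon_{ijk}\nabla_iL_{jk}.\label{HAB}
\end{align}

\section{Fermionic field}\label{sec:F}

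\subsection{Phase space and constraints}

Let $V\neq0$ be any finite-dimensional real orthogonal representation of $SU(2)\times U(1)$, with antisymmetric generators $\rho_{ij}=-\rho_{ji}$ and $Q$. The fermion field $\psi$ is a real Grassmann-odd field with values in $V$. Complex fields are split into real and imaginary parts. A frame rotation $\delta e^i=\lambda_{ij}e^j$ acts by $\delta\psi=\frac12\lambda_{ij}\rho_{ij}\psi$, and
\begin{equation}
D_a\psi=\partial_a\psi+\tfrac12\omega_{aij}\rho_{ij}\psi+A_aQ\psi .
\end{equation}
The canonical variable is the half-density $\xi=h^{1/4}\psi$ \cite{QSD}. It adds $\int\sqrt h\,\vartheta(\delta\psi)$ to the symplectic potential, where
\begin{equation}
\vartheta=\tfrac i2\psi^Td\psi,\qquad \Omega=d\vartheta,\qquad \Omega(\zeta,\zeta')=i\zeta^T\zeta' .
\end{equation}
Here $d$, the contraction $\iota$ and the Lie derivative $\Lie$ act on the space of values of $\psi$ (see Appendix \ref{app:F}). We denote the rotation vector fields by $r_{ij}=\rho_{ij}\psi$ and the spin density by $S_{ij}=\vartheta(r_{ij})$. They obey $\iota_{r_{ij}}\Omega=-dS_{ij}$.

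The photon has the canonical pair $(A_a,\pi^a)$. We set $\cE_i=e^i_a\pi^a/\sqrt h$ and $\cB_i=\frac12\epsilon_{ijk}F_{jk}$. The two Gauss constraints and the diffeomorphism constraint are fixed by the kinematics:
\begin{equation}\label{kin}
\begin{gathered}
\cG_{ij}=L_{ij}+\tfrac12S_{ij},\qquad \cG^\gamma=\nabla_i\cE_i+\vartheta(Q\psi),\\
\cH_i=-\nabla_jP_{ij}+\tfrac12\nabla_jS_{ij}+\vartheta(D_i\psi)+(\cE\times\cB)_i .
\end{gathered}
\end{equation}
Indeed, $\cH_i-\nabla_j\cG_{ij}$ generates the gauge-covariant Lie derivative $u_{ij}=\nabla_jN_i$, $\delta\psi=N_iD_i\psi$, $\delta A_b=N^aF_{ab}$ along a shift vector $N^a$.

The unknown is the Hamiltonian constraint $H[N]=\int\sqrt h\,N\cH$. We consider all scalars of the form
\begin{equation}\label{class}
\cH=\frac1\kappa\,c_{ij}(\psi)\,G_{ij}+\theta_i(D_i\psi)+U(P,\cE,\cB,\psi),\qquad \theta_i=\theta_{i\alpha}(\psi,P)\,d\psi^\alpha ,
\end{equation}
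subject to the following assumptions.
\begin{itemize}
\item $c_{ij}=c_{ji}$, $\theta_i$ and $U$ are real, Grassmann-even, $SU(2)$-covariant and $U(1)$-invariant. They are smooth for all $P$, and for $(\cE,\cB)$ in a connected, rotation-invariant open set.
\item $c_{ij}(0)=\delta_{ij}$, so that the first term is $-R/2\kappa$ when $\psi=0$.
\item $U|_{\psi=0}$ is not an affine function of $P$, so that gravity has a kinetic term.
\end{itemize}
Otherwise the three functions are arbitrary. In particular, neither the DeWitt term nor the Maxwell energy is assumed. Any dependence on $L_{ij}$, such as that in \eqref{HAB}, is first removed with $\cG_{ij}$.

\subsection{Conditions for closure}\label{sec:closure}

Since $\cH$ is a gauge-invariant scalar, its brackets with the constraints \eqref{kin} close automatically. The remaining bracket has the form
\begin{equation}\label{HH}
\{H[N],H[M]\}=\int\!\sqrt h\;v_iW_i,\qquad v_i=N\nabla_iM-M\nabla_iN .
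\end{equation}
We call $\cH$ \emph{first class} if $W_i$ is a combination of the constraints and their spatial derivatives, with arbitrary local coefficients. This property is unchanged when $\cH$ is divided by an invertible scalar function.

Appendix \ref{app:red} shows that a first class $\cH$ has $c_{ij}\propto\delta_{ij}$, and that its $\theta_i$ does not depend on $P$. After dividing by $\frac13c_{kk}$ we may thus take $c_{ij}=\delta_{ij}$. The kinetic term defines three vector fields $b_i$ through
\begin{equation}
\theta_i=\iota_{b_i}\Omega .
\end{equation}
With $U_{ij}=\partial U/\partial P_{ij}$ and $X_{ij}=(U_{ij}-\delta_{ij}U_{kk})/\kappa$, the computation in Appendix \ref{app:bracket} gives, off shell,
\begin{equation}\label{W}
\begin{split}
W_i={}&-\nabla_jX_{ij}+d\theta_j(b_i,D_j\psi)-\tfrac12\nabla_j\big[\Omega(b_i,b_j)\big]\\
&+b_i(U)+(\partial_\cE U\times\partial_\cB U)_i+U_{jk}\big[\delta_{jk}\vartheta(b_i)-\theta_k(r_{ij})\big].
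\end{split}
\end{equation}
If $\cH$ is first class, then $W_i$ vanishes for all values of the fields and their derivatives that satisfy the constraints at one point (Appendix \ref{app:point}).

Only the first term of \eqref{W} contains $\nabla P$, $\nabla\cE$ or $\nabla\cB$. These derivatives are arbitrary apart from their divergences. Hence the dependence of $X_{ij}$ on the bosonic variables must have the form
\begin{equation}
\delta X_{ij}=\lambda_{ik}\,\delta P_{kj}+\mu_i\,\delta\cE_j+\mu'_i\,\delta\cB_j .
\end{equation}
The left side is symmetric in $i,j$. This forces $\mu=\mu'=0$, and it makes $\lambda$ symmetric and commuting with every symmetric matrix. So $\lambda_{ik}=\nu\delta_{ik}$. Equality of mixed second derivatives shows that $\nu$ does not depend on the bosonic variables. Therefore
\begin{equation}\label{X}
X_{ij}=\nu(\psi)P_{ij}+Y_{ij}(\psi),\qquad Y_{ij}=Y_{ji}.
\end{equation}

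The difference $W_i-\nu\cH_i$ now depends only on $(P,\cE,\cB,\psi,D\psi)$. These variables are unrestricted, because the constraints can be met by choosing $L$, $\nabla P$, $\nabla\cE$ and $R$. So the difference vanishes identically. Its only term containing both $P$ and $D\psi$ is $-P_{ij}\,d\nu(D_j\psi)$. Thus $\nu$ is a constant, and $\nu\ne0$ by the last assumption on $U$. The remaining terms with and without $D\psi$ give
\begin{gather}
\iota_{b_i}d\theta_j-\tfrac12d\big[\Omega(b_i,b_j)\big]-dY_{ij}=\nu\big(\delta_{ij}\vartheta+\tfrac12dS_{ij}\big),\label{I}\\
b_i(U)+(\partial_\cE U\times\partial_\cB U)_i+U_{jk}\big[\delta_{jk}\vartheta(b_i)-\theta_k(r_{ij})\big]=\nu(\cE\times\cB)_i .\label{II}
\end{gather}
Conversely, \eqref{X} with constant $\nu$, together with \eqref{I} and \eqref{II}, implies $W_i=\nu\cH_i$. These conditions are therefore necessary and sufficient.

\subsection{Boosts, signature and spin}

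Cartan's identities give
\begin{equation}
\iota_{[b_i,b_j]}\Omega=\iota_{b_i}d\theta_j-\iota_{b_j}d\theta_i-d\big[\Omega(b_i,b_j)\big].
\end{equation}
The antisymmetric part of \eqref{I} says that the right side equals $\nu\,dS_{ij}$. It is therefore equivalent to
\begin{equation}\label{bb}
[b_i,b_j]=-\nu\,r_{ij}.
\end{equation}
The symmetric part of \eqref{I}, and the exterior derivative of the whole equation, read
\begin{equation}\label{LL}
dY_{ij}=\iota_{b_{(i}}d\theta_{j)}-\nu\delta_{ij}\vartheta,\qquad \Lie_{b_i}\Lie_{b_j}\Omega=\nu\delta_{ij}\Omega ,
\end{equation}
where we used $d\theta_j=\Lie_{b_j}\Omega$. By the Poincar\'e lemma, the second equation guarantees that the first has a solution $Y_{ij}$. A covariant solution is unique up to a constant multiple of $\delta_{ij}$.

Write $b_i=B_i\psi+O(\psi^3)$ with real matrices $B_i$, and let $\Sigma_j=B_j+B_j^T$. The lowest order of the second equation in \eqref{LL} is
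\begin{equation}\label{BS}
B_i^T\Sigma_j+\Sigma_jB_i=\nu\delta_{ij}\mathbf 1 .
\end{equation}
Its trace for $i=j=1$ gives $\nu\dim V=\tr\Sigma_1^2\ge0$. Hence $\nu>0$, which is the sign of the Lorentzian deformation algebra. In vacuum, either sign would be allowed. We divide $\cH$ by $\sqrt\nu$, which only redefines $\kappa$ at fixed $\kappa\beta$. From now on $\nu=1$.

Covariance of $\theta_i$ gives $[r_{ij},b_k]=\delta_{ik}b_j-\delta_{jk}b_i$ and $[Q\psi,b_k]=0$. Together with \eqref{bb}, this says that the $r_{ij}$ and $b_i$ generate an action of $\mathfrak{so}(1,3)$ commuting with $U(1)$. Their linear parts define a finite-dimensional representation. The boost $B_1$ is a hyperbolic element of an $\mathfrak{sl}(2,\mathbb R)$ subalgebra, so it is diagonalizable over $\mathbb R$. For eigenvectors $w,w'$ with eigenvalues $m,m'$, Eq.~\eqref{BS} gives
\begin{equation}
\big[(m+m')^2-1\big]\,w^Tw'=0 .
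\end{equation}
Taking $w=w'$ shows that $m=\pm\frac12$. Taking $m'=-m$ shows that the two eigenspaces are orthogonal. So $B_1$ is symmetric, and likewise $B_2$ and $B_3$. With $\alpha_i=-2B_i$, Eqs.~\eqref{BS} and \eqref{bb} become
\begin{equation}\label{Cliff}
\alpha_i\alpha_j+\alpha_j\alpha_i=2\delta_{ij},\qquad \rho_{ij}=\tfrac14[\alpha_i,\alpha_j].
\end{equation}
Thus $V$ is a sum of Weyl spinors, and
\begin{equation}
\theta_i=-\tfrac i2\psi^T\alpha_i\,d\psi+\text{higher orders}
\end{equation}
starts with the Dirac kinetic term. That a positive fermionic bracket singles out spin one half is a classical observation when Lorentz invariance is assumed \cite{JS}. Here that invariance has been derived.

\section{Canonical electrodynamics}\label{sec:CED}

\subsection{The full Hamiltonian}

It remains to solve \eqref{II}. By Appendix \ref{app:F}, there are coordinates $\chi=\psi+O(\psi^3)$ in which $\mathfrak{so}(1,3)\oplus\mathfrak u(1)$ acts linearly. The radial homotopy operator $\mathsf k$ of these coordinates commutes with the action. Define $\Theta_0=\mathsf k\,\Omega$ and $\Theta_i=\mathsf k\,d\theta_i$. By \eqref{LL},
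\begin{equation}\label{Theta}
d\Theta_0=\Omega,\qquad \Lie_{b_i}\Theta_0=\Theta_i,\qquad \Lie_{b_i}\Theta_j=\delta_{ij}\Theta_0 .
\end{equation}
So $\Theta_I=(\Theta_0,\Theta_i)$ is a Lorentz covector of one-forms. There is an $SU(2)\times U(1)$-invariant function $\Phi(\psi)$, unique up to a constant, with $\Theta_0=\vartheta+d\Phi$. Put
\begin{equation}
\sigma_i=\Theta_0(b_i)=\vartheta(b_i)+b_i(\Phi).
\end{equation}
Cartan's formula gives $\theta_i=\Theta_i-d\sigma_i$ and $\iota_{b_i}d\theta_j=\delta_{ij}\Theta_0-d[\Theta_j(b_i)]$. The first equation of \eqref{LL} is therefore solved by
\begin{equation}\label{Y}
Y_{ij}=\delta_{ij}\Phi-\Theta_{(i}(b_{j)}),
\end{equation}
with the integration constant absorbed in $\Phi$. Integrating \eqref{X} gives $U=T(P+Y)+U_0(\cE,\cB,\psi)$.

The terms of \eqref{II} that involve $P$ are now $U_{jk}Z_{ijk}$, where
\begin{equation}
Z_{ijk}=b_i(Y_{jk})+\delta_{jk}\vartheta(b_i)-\theta_k(r_{ij}).
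\end{equation}
Equations \eqref{bb} and \eqref{Theta}, and the fact that $\sigma_k$ is a vector under rotations, imply
\begin{align}
b_i\big(\Theta_k(b_j)\big)&=\delta_{ik}\sigma_j-\Theta_k(r_{ij}),\\
\theta_k(r_{ij})&=\Theta_k(r_{ij})-\delta_{ik}\sigma_j+\delta_{jk}\sigma_i .
\end{align}
Inserting these and \eqref{Y}, we find $Z_{i(jk)}=\delta_{jk}\,[\,b_i(\Phi)+\vartheta(b_i)-\sigma_i\,]=0$. So \eqref{II} reduces to a condition on $U_0$ alone. We have proved the following classification.

\begin{theorem}[first part]
A constraint in the class \eqref{class} is first class if and only if, after division by a function of $\psi$ that is positive at $\psi=0$ and a redefinition of $\kappa$, it has the form
\begin{equation}\label{normal}
\cH=-\frac{R}{2\kappa}+T(P+Y)+\theta_i(D_i\psi)+U_0(\cE,\cB,\psi),\qquad\theta_i=\iota_{b_i}\Omega,
\end{equation}
where the covariant data $b_i(\psi)$, $Y_{ij}(\psi)$ and $U_0$ satisfy
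\begin{gather}
[b_i,b_j]=-r_{ij},\qquad \Lie_{b_i}\Lie_{b_j}\Omega=\delta_{ij}\Omega,\qquad dY_{ij}=\iota_{b_{(i}}d\theta_{j)}-\delta_{ij}\vartheta,\label{C1}\\
b_i(U_0)+(\partial_\cE U_0\times\partial_\cB U_0)_i=(\cE\times\cB)_i .\label{C2}
\end{gather}
In that case $V$ is a sum of Weyl spinors, and on the whole phase space
\begin{equation}
\{H[N],H[M]\}=\int\!\sqrt h\,(N\nabla_iM-M\nabla_iN)\,\cH_i .
\end{equation}
\end{theorem}

\subsection{The covariant action}

Suppose that the Hessian of $U_0$ with respect to $\cE$ is invertible at $\psi=0$. Locally in the electromagnetic variables we can then set
\begin{equation}\label{Leg}
f_i=\frac{\partial U_0}{\partial\cE_i},\qquad \ell(f,\cB,\psi)=f\cdot\cE-U_0 .
\end{equation}
We have $\partial_f\ell=\cE$, $\partial_\cB\ell=-\partial_\cB U_0$ and $b_i(\ell)=-b_i(U_0)$. Hence \eqref{C2} is equivalent to
\begin{equation}\label{ell}
b_i(\ell)+\epsilon_{ijk}\Big(f_j\frac{\partial\ell}{\partial\cB_k}+\cB_k\frac{\partial\ell}{\partial f_j}\Big)=0 .
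\end{equation}
Identify $f_i$ with the tetrad component $F_{0i}$. Under a boost $\delta e_0=w_ie_i$, $\delta e_i=w_ie_0$ of the tetrad, one has $\delta f_j=w_i\epsilon_{ijk}\cB_k$ and $\delta\cB_k=w_i\epsilon_{ijk}f_j$. So \eqref{ell} states that $\ell$ is Lorentz invariant, with the fermions transforming by $\delta\psi=w_ib_i$. Without fermions this is the known condition of \cite{DS}.

Consider now the actions
\begin{equation}\label{action}
S=\int d^4x\sqrt{-g}\,\Big[\frac{{}^{(4)}R}{2\kappa}-\eta^{IJ}\,\Theta_I(\mathfrak D_J\chi)+\ell(F_{IJ},\chi)\Big].
\end{equation}
Here the signature is $(-,+,+,+)$, $\chi$ is a multiplet of Weyl spinors, and $\mathfrak D$ contains the torsion-free spacetime connection and $A_\mu$. The form $\Theta_I(\chi)$ is any real, even, $U(1)$-invariant covector of one-forms whose lowest order is
\[
\Theta_0=\tfrac i2\chi^Td\chi,\qquad \Theta_i=-\tfrac i2\chi^T\alpha_i\,d\chi .
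\]
The function $\ell$ is any real, even, $U(1)$- and Lorentz-invariant function whose Hessian in $f$ is invertible at $\chi=0$. The previous subsection and \eqref{Leg} produce such data from \eqref{normal}.

For any action \eqref{action}, Appendix \ref{app:F} provides coordinates $\psi(\chi)$ with $\Theta_0=\vartheta+d\Phi$. Let $b_i$ be the boost vector fields. Then \eqref{Theta} holds, and $\theta_i=\iota_{b_i}\Omega$ together with the $Y_{ij}$ of \eqref{Y} satisfies \eqref{C1}.

We perform the $3+1$ split in the time gauge, first with zero shift. Write $\dot e^i_a=u_{ij}e^j_a$, so that $u_{(ij)}=N\tilde K_{ij}$ with $\tilde K_{ij}$ the extrinsic curvature. The frame is boosted at the rates $\tilde K_{ij}$ and $\nabla_iN/N$ along $e_j$ and $e_0$, so
\begin{equation}
\mathfrak D_j\chi=D_j\chi-\tilde K_{ij}b_i,\qquad
N\mathfrak D_0\chi=\dot\chi-\tfrac12u_{[ij]}r_{ij}+A_tQ\chi-(\nabla_iN)\,b_i .
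\end{equation}
The terms $-\sigma_i\nabla_iN$ and $-N\,d\sigma_j(D_j\psi)$ combine into a divergence. The term $\sqrt h\,\dot\Phi$ equals $-N\sqrt h\,\tilde K\Phi$ up to a time derivative. The Lagrangian divided by $\sqrt h$ is therefore
\begin{equation}
\begin{split}
&\vartheta(\dot\psi)-\tfrac12u_{[ij]}S_{ij}+A_t\vartheta(Q\psi)\\
&\quad+N\Big[\frac{\tilde K_{ij}\tilde K_{ij}-\tilde K^2+R}{2\kappa}-\tilde K_{ij}Y_{ij}-\theta_j(D_j\psi)+\ell\Big].
\end{split}
\end{equation}
The momenta are
\begin{equation}
P_{ij}=\frac{\tilde K_{ij}-\tilde K\delta_{ij}}{\kappa}-Y_{ij},\qquad L_{ij}=-\tfrac12S_{ij},\qquad \cE_i=\frac{\partial\ell}{\partial f_i}.
\end{equation}
The second relation is the constraint $\cG_{ij}$, and $A_t$ multiplies $\cG^\gamma$. The Legendre transform multiplies $N$ by exactly \eqref{normal}. A nonzero shift replaces $\partial_t$ by $\partial_t-\Lie_{\vec N}$ and adds the generator of spatial diffeomorphisms. This proves the rest of the result.

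\begin{theorem}[second part]
The constraints \eqref{normal}--\eqref{C2} whose Hessian in $\cE$ is invertible at $\psi=0$ are, locally in the electromagnetic variables, exactly the Hamiltonian constraints of the actions \eqref{action}.
\end{theorem}

In particular, Hamilton's equations of every such first class theory are the Euler-Lagrange equations of a generally covariant, locally Lorentz invariant action.

\subsection{Connection form and examples}

Let the kinetic term be bilinear, $\theta_i=-\frac i2\psi^T\alpha_id\psi$. Then $\chi=\psi$, and \eqref{Y} makes $Y_{ij}$ a constant multiple of $\delta_{ij}$. A canonical transformation generated by the volume removes it. Set $J=\alpha_1\alpha_2\alpha_3$ and
\begin{equation}
s_0=\tfrac i4\psi^TJ\psi,\qquad s_i=\tfrac i4\psi^TJ\alpha_i\psi=\tfrac12\epsilon_{ijk}S_{jk}.
\end{equation}
Up to sign conventions, these are one half of the components of the axial current. They satisfy $b_i(s_0)=-s_i$ and $b_i(s_j)=-\delta_{ij}s_0$.

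Let $D^{(A)}$ be $D$ with $\Gamma^i_a$ replaced by $A^i_a$. It acts on fermions as $D^{(A)}_i\psi=D_i\psi-\frac\beta2K_{ji}J\alpha_j\psi$. Modulo $\cG_{ij}$ we have $\epsilon_{ijk}L_{jk}=-s_i$, and so
\begin{equation}
\theta_i(D^{(A)}_i\psi)=\theta_i(D_i\psi)+\beta Ks_0,\qquad D^{(A)}_is_i=\nabla_is_i-\kappa\beta\,s_is_i .
\end{equation}
With \eqref{HAB}, the constraint \eqref{normal} becomes, modulo $\cG_{ij}$ and its derivative,
\begin{equation}\label{ABform}
\cH=\cH_{\rm AB}-\tfrac i2\psi^T\alpha_iD^{(A)}_i\psi-\beta Ks_0+\beta D^{(A)}_is_i+\kappa\big(\beta^2+\tfrac14\big)s_is_i+U_0 .
\end{equation}
The theorem shows that this expression is rigid. No change in the coefficients of $Ks_0$ and $D^{(A)}_is_i$ is compatible with closure. For a Dirac field $b_i(s_js_j)=-2s_0s_i\neq0$, so the $s_is_i$ term cannot be dropped either. All the remaining freedom lies in $U_0$, subject to \eqref{C2}.

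\paragraph{Holst gravity.} For $U_0=\frac12(\cE^2+\cB^2)+\mathcal V(\psi)$, condition \eqref{C2} is $b_i(\mathcal V)=0$. Eliminating the connection from the Holst action with a minimally coupled Dirac field $\Psi$ leaves the torsion-free theory plus an axial current interaction of strength $\frac{3\kappa}{16}\beta^2/(1+\beta^2)$ \cite{PR}. The theory considered in \cite{FR} is thus the case
\begin{equation}\label{Holst}
\mathcal V=m\overline\Psi\Psi+\frac{3\kappa}{4}\frac{\beta^2}{1+\beta^2}\,(s_is_i-s_0^2).
\end{equation}
The non-minimal couplings of \cite{FMT} give other Lorentz invariant quartic terms.

We can count all the possibilities for one charged Dirac field, with spinor space $\mathcal W=(\frac12,0)\oplus(0,\frac12)$. Gauge-invariant potentials lie in $\Lambda^k\mathcal W\otimes\Lambda^k\overline{\mathcal W}$ for $k=0,\dots,4$. Under rotations, $\mathcal W$ consists of two doublets and $\Lambda^2\mathcal W$ of three singlets and a triplet. This gives $1+4+10+4+1=20$ invariants. Under the Lorentz algebra, $\Lambda^2\mathcal W=2(0,0)\oplus(\frac12,\frac12)$, which gives $1+2+5+2+1=11$. So closure admits exactly an 11-dimensional subspace of the 20 potentials allowed by the Gauss constraints, counting the cosmological constant.

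\paragraph{Dipole moments.} For vectors $d_i(\psi)$ and $\mu_i(\psi)$, take
\begin{equation}
U_0=\tfrac12(\cE-d)^2+\tfrac12\cB^2-\mu\cdot\cB+\mathcal V .
\end{equation}
Then \eqref{C2} holds if and only if
\begin{equation}
b_i(d_j)=-\epsilon_{ijk}\mu_k,\qquad b_i(\mu_k)=-\epsilon_{ijk}d_j,\qquad b_i(\mathcal V)=0 .
\end{equation}
An anomalous magnetic moment $\mu$ therefore fixes its electric partner $d$. It also fixes the contact term $\frac12d^2$, up to a Lorentz scalar.

\paragraph{Nonlinear kinetic terms.} Add $\mathcal T_{IJ}\,d\mathcal J^J$ to the Dirac form $\Theta_I$, where $\mathcal T_{IJ}$ is the antisymmetric tensor bilinear of one Dirac field and $\mathcal J^I$ the current of another. By \eqref{Y}, the traceless part of $Y_{ij}$ is that of $-\mathcal T_{0(i}\mathcal J_{j)}$. Closure then requires a direct coupling of the fermions to the shear.

\subsection{Parity transformation}

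Define \eqref{normal} for both orientations of the triad by the same expression in frame components. Let $\Pi$ be an orthogonal matrix commuting with $\rho_{ij}$ and $Q$, and consider
\begin{equation}\label{parity}
E^a_i\mapsto-E^a_i,\qquad A^i_a\mapsto2\Gamma^i_a-A^i_a,\qquad \xi\mapsto\Pi\xi ,
\end{equation}
with $A_a$ and $\pi^a$ fixed. Parity was studied for specific actions in \cite{BD,FR,Duque}. The analysis of \cite{FR} is restricted to the Gauss constraint surface, and no such restriction is needed here.

The map \eqref{parity} reverses $e^i_a$ and $K^i_a$. It leaves $P$, $L$, $R$, $\cB$ and the symplectic potential unchanged, so it is canonical for every $\beta$. It sends $\cE\mapsto-\cE$ and $D_i\psi\mapsto-\Pi D_i\psi$, and it preserves the constraints \eqref{kin} up to sign. If $\Pi^*\theta_i=-\theta_i$, then $Y_{ij}$ is invariant by \eqref{C1}. Comparing the terms with and without $D\psi$, we conclude that \eqref{normal} is invariant on the whole phase space if and only if
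\begin{equation}\label{Pcond}
\Pi^*\theta_i=-\theta_i,\qquad U_0(-\cE,\cB,\Pi\psi)=U_0(\cE,\cB,\psi).
\end{equation}

For a bilinear kinetic term, the first condition says that $\Pi$ anticommutes with the $\alpha_i$. Such a $\Pi$ exists exactly when the charges of the Weyl fields, all taken with the same chirality, are symmetric under $q\mapsto-q$. To see this, use $J$ as the imaginary unit. Then $V=\mathbb C^2\otimes\mathbb C^n$, the $\alpha_i$ are the Pauli matrices on the first factor, and $Q=J\hat q$ with $\hat q$ Hermitian on the second. The matrix $\Pi$ anticommutes with $J$ and hence with $\hat q$, so the spectrum of $\hat q$ is symmetric. Conversely, for a symmetric spectrum take $\Pi$ to be the antiunitary spin flip on $\mathbb C^2$ times an antiunitary map exchanging opposite eigenspaces of $\hat q$.

For \eqref{Holst}, the choice $\Pi=\gamma^0$ sends $s_0\mapsto-s_0$ and $s_i\mapsto s_i$, and it satisfies \eqref{Pcond}. The parity invariance found in \cite{FR} therefore holds off shell once the constraint is written in the form \eqref{normal}.

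\section{Discussion and conclusions}\label{sec:D}

We have determined every first class Hamiltonian constraint of the form \eqref{class}. The boosts removed by the time gauge are encoded in the fermionic kinetic term. Closure forces them to generate the Lorentz algebra, fixes the spin and the signature, and makes the remaining interactions Lorentz invariant. Within this class, the derivation of \cite{HKT,Teit} extends to fermions, and it does so without prescribing the structure functions.

For model building, the result replaces a Poisson bracket computation by the pointwise conditions \eqref{C1} and \eqref{C2}. It also rules out several modifications. A non-quadratic dependence on the extrinsic curvature cannot be compensated by any fermionic terms in the class. Neither can species-dependent limiting speeds in the bilinear kinetic term, which contradict \eqref{Cliff}.

The theorem is classical, and it assumes the kinematical constraints \eqref{kin} and a positive fermionic bracket. It does not cover higher spatial derivatives, terms nonlinear in $D\psi$ or in the curvature, or coefficients $c_{ij}$ and $\theta_i$ with arguments other than those shown in \eqref{class}. It also does not cover fields with additional constraints, such as the gravitino.

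\appendix

\section{Complementary facts on Grassmann variables}\label{app:F}

Functions of $\psi$ are polynomials of degree at most $\dim V$. Fields take values in an auxiliary Grassmann algebra with infinitely many generators, so coefficients of polynomials can be compared. We use only even vector fields, whose components are odd, and even forms. Cartan's identities then hold without additional signs.

Let the degree of a form count both $\psi$ and $d\psi$. On forms of degree $k>0$ define $\mathsf k=\iota_\psi/k$, where $\psi$ denotes the radial vector field. Then $d\,\mathsf k+\mathsf k\,d=1$, which is the Poincar\'e lemma. The operator $\mathsf k$ commutes with the Lie derivative along any linear vector field. The two facts below are versions of the linearization theorem of \cite{Hermann} and the graded Darboux theorem of \cite{Kostant}.

\paragraph{Linearization.} Let $\mathfrak{so}(1,3)$ act by even vector fields commuting with $U(1)$. It acts on the finite-dimensional space $\mathcal O$ of real odd polynomials and preserves the subspace $\mathcal O_3$ of those without a linear term. By Weyl's theorem on complete reducibility, there is an equivariant projection onto $\mathcal O_3$. Averaging makes it commute with $U(1)$ as well. Its kernel is invariant and has a unique basis $\chi^\alpha=\psi^\alpha+O(\psi^3)$. In these coordinates the action is linear.

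\paragraph{Darboux coordinates.} Let $d\Theta_0=\Omega_2+\Omega_k+\dots$, where $\Omega_2=d(\frac i2\chi^Td\chi)$ and $\Omega_k$ has degree $k>2$. Define $Z$ by $\iota_Z\Omega_2=\mathsf k\,\Omega_k$, so that $\Lie_Z\Omega_2=\Omega_k$. In the coordinates $\chi+Z(\chi)$, the deviation from $\Omega_2$ starts at a higher degree. Two-forms have degree at most $\dim V+2$, so the procedure terminates. Every step is $SU(2)\times U(1)$-equivariant. In the final coordinates $\Theta_0-\vartheta$ is closed, and $\Phi=\mathsf k(\Theta_0-\vartheta)$ is invariant.

\section{First class nature of the constraints}

\subsection{The bracket of two Hamiltonian constraints}\label{app:bracket}

We take $\theta_i=\theta_i(\psi)$, keep $c_{ij}$ general, and write $N_i=\nabla_iN$. Each functional derivative of $H[N]$ is a multiple of $N$ plus terms with derivatives of $N$. Products proportional to $NM$ cancel by antisymmetry. The derivatives with respect to the bosonic momenta contain no derivatives of the lapse, and they give
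\begin{equation}\label{flow}
u_{ij}=MU_{ij},\qquad \delta A_i=M\,\partial U/\partial\cE_i
\end{equation}
for the flow of $H[M]$. The bosonic part of the bracket is found by keeping the terms of $\delta H[N]$ with derivatives of $N$, inserting \eqref{flow}, and subtracting the same expression with $N\leftrightarrow M$. We will use
\begin{equation}
\nabla_{(j}v_{i)}=N\nabla_i\nabla_jM-M\nabla_i\nabla_jN,\qquad \nabla_{[j}v_{i]}=M_iN_j-M_jN_i .
\end{equation}
All integrands below are multiplied by $\sqrt h$.

\paragraph{Curvature.} For symmetric tensors define
\[
(c\star u)_{ij}=-\epsilon_{kim}\epsilon_{ljn}c_{kl}u_{mn}.
\]
This is symmetric in $i,j$, and $(\delta\star u)_{ij}=u_{ij}-\delta_{ij}u_{kk}$. Up to terms algebraic in $u$, one has $c_{kl}\,\delta G_{kl}=-(c\star\nabla_i\nabla_ju)_{ij}$. The relevant terms of $\delta H[N]$ are therefore
\[
-\frac1\kappa\big[\nabla_i\nabla_jN\,(c\star u)_{ij}+2N_i(\nabla_jc\star u)_{ij}\big].
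\]
With $U_P$ denoting the tensor $U_{ij}$, they contribute
\begin{equation}\label{curv}
-\frac1\kappa\big[(c\star\nabla_jU_P)_{ij}-(\nabla_jc\star U_P)_{ij}\big]
\end{equation}
to $W_i$. For $c_{ij}=\delta_{ij}$ this is $-\nabla_jX_{ij}$.

\paragraph{Spin connection.} For symmetric $u$, the torsion-free condition gives $\delta\omega_{kij}=\nabla_ju_{ik}-\nabla_iu_{jk}$. This produces $-N_ju_{ik}\theta_k(r_{ij})$ in $\delta H[N]$, and contributes $-U_{jk}\theta_k(r_{ij})$ to $W_i$.

\paragraph{Density weight.} For any variation $\delta\psi=\zeta$,
\begin{equation}\label{var}
\delta\big[\theta_j(D_j\psi)\big]=d\theta_j(\zeta,D_j\psi)+\nabla_j\big[\theta_j(\zeta)\big].
\end{equation}
Varying the triad at fixed $\xi$ gives $\zeta=-\frac12u_{kk}\psi$, and hence the term $\frac12N_iu_{kk}\theta_i(\psi)$. Since $\theta_i(\psi)=-2\vartheta(b_i)$, its contribution is $U_{kk}\vartheta(b_i)$.

\paragraph{Photon.} From $\delta\cB_i=\epsilon_{ijk}\nabla_j\delta A_k$ we get the term $-N_j\epsilon_{ijk}(\partial U/\partial\cB_i)\,\delta A_k$. It contributes $(\partial_\cE U\times\partial_\cB U)_i$.

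\paragraph{Fermions.} By \eqref{var}, the fermionic Hamiltonian vector field of $H[N]$ is $\zeta_N=N\zeta_0+N_ib_i$, where
\[
\Omega(\zeta,\zeta_0)=d\theta_j(\zeta,D_j\psi)+dU(\zeta)+\frac1\kappa\,dc_{jk}(\zeta)\,G_{jk}.
\]
The fermionic part of the bracket has the integrand
\begin{equation}
\Omega(\zeta_M,\zeta_N)=v_i\,\Omega(b_i,\zeta_0)+\tfrac12(\nabla_jv_i)\,\Omega(b_i,b_j).
\end{equation}
It contributes
\[
d\theta_j(b_i,D_j\psi)+b_i(U)+\frac1\kappa\, b_i(c_{jk})G_{jk}-\frac12\nabla_j\big[\Omega(b_i,b_j)\big].
\]
The sum of the five contributions, with $c_{ij}=\delta_{ij}$, is \eqref{W}.

\subsection{Pointwise form of the first class condition}\label{app:point}

Suppose that the fields satisfy the undifferentiated constraints at a point. Choose coordinates centered there with $e^i_a=\delta^i_a$ at the origin. Set $L_{ij}=-\frac12S_{ij}$ and write $e^i_a=\exp(\varphi)\,\hat e^i_a$.

The constraints $\cH_i$, $\cG^\gamma$ and $\cH$ can be solved for $\partial_1P_{i1}$, $\partial_1\cE_1$ and $\partial_1^2\varphi$. In the last case the coefficient at the origin is $(c_{22}+c_{33})/\kappa$, which is invertible. This system is in Cauchy-Kovalevskaya form. Keeping the other fields and the data on $x^1=0$, it determines a formal power series solution by recursion.

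At the origin this solution has the original values of $P,\cE,\cB$ and their first derivatives, of $G_{ij}$, and of $\psi$ and its first two derivatives. All derivatives of the constraints vanish on it. Hence, for a first class $\cH$, $W_i$ vanishes at the original values.

\subsection{Couplings excluded by closure}\label{app:red}

Let $\cH$ in \eqref{class} be first class. Divide it by $\frac13c_{kk}$, so that $c_{kk}=3$.

\paragraph{$\theta_i$ does not depend on $P$.} If $\theta_i$ depends on $P$, the computation of Appendix \ref{app:bracket} applies with $U_{ij}$ replaced by $\partial\cH/\partial P_{ij}$ and with additional terms proportional to $\nabla P$. Second derivatives of $\psi$ occur only in \eqref{curv}, in the form
\[
-\frac1\kappa\,t_{kij}(D_jD_k\psi),\qquad t_{kij}=(c\star\partial\theta_k/\partial P)_{ij}.
\]
The constraints do not restrict $D_{(j}D_{k)}\psi$, so $t_{kij}$ is antisymmetric in $k,j$. It is also symmetric in $i,j$, and therefore vanishes. The map $c\,\star$ is invertible, because $\delta\,\star$ is invertible and $c-\delta$ is nilpotent. Thus $\partial\theta_k/\partial P=0$.

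\paragraph{$c_{ij}=\delta_{ij}$.} The curvature now enters $W_i$ only through $b_i(c_{jk})G_{jk}/\kappa$. For any symmetric tensor $\tau$, the change
\[
\delta G_{jk}=\tau_{jk}-\tfrac13\delta_{jk}\,c_{mn}\tau_{mn}
\]
preserves the constraints. Since $b_i(c_{kk})=0$, it follows that
\begin{equation}\label{bc}
b_i(c_{jk})=0 .
\end{equation}

At order zero in $\psi$ we have $c_{ij}=\delta_{ij}$, and the argument leading to \eqref{X} gives a constant $\nu\neq0$. The coefficients of $\nabla P$, $\nabla\cE$ and $\nabla\cB$ in $W_i-\nu\cH_i$ are then of order $\psi^2$. So the terms of $W_i-\nu\cH_i$ that are linear in both $\psi$ and $D_j\psi$ must vanish by themselves.

The contribution of \eqref{curv} to these terms is symmetric in $i,j$. Hence the antisymmetric part of \eqref{I} still holds at lowest order, and the linear parts of the $b_i$ satisfy \eqref{bb}.

Let $c'_{jk}$ be the homogeneous part of lowest degree in $c_{jk}-\delta_{jk}$. By \eqref{bc} it is annihilated by the linear parts of the $b_i$, and so by their commutators $-\nu r_{ij}$. By covariance, $r_{ij}$ rotates the indices of $c'_{jk}$. Thus $c'_{jk}$ is a rotation-invariant symmetric traceless tensor, and it vanishes. Hence $c_{ij}=\delta_{ij}$.

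\begin{thebibliography}{99}
\bibitem{NT} J.~E. Nelson and C. Teitelboim, \emph{Hamiltonian formulation of the theory of interacting gravitational and electron fields}, Ann. Phys. \textbf{116} (1978) 86.
\bibitem{QSD} T. Thiemann, \emph{QSD V: Quantum gravity as the natural regulator of matter quantum field theories}, Class. Quantum Grav. \textbf{15} (1998) 1281.
\bibitem{BD} M. Bojowald and R. Das, \emph{Canonical gravity with fermions}, arXiv:0710.5722.
\bibitem{Date} G. Date, \emph{Revisiting canonical gravity with fermions}, arXiv:1110.3416.
\bibitem{RMC} J. Romero, M. Montesinos and M. Celada, \emph{Hamiltonian analysis of fermions coupled to the Holst action}, arXiv:2106.09049.
\bibitem{FR} F. Fragomeno and S. Rastgoo, \emph{Canonical Electrodynamics in Ashtekar-Barbero variables}, arXiv:2507.06276.
\bibitem{Duque} E.~I. Duque, \emph{Hamiltonian gravity with fermions}, arXiv:2512.00932.
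\bibitem{Thiemann} T. Thiemann, \emph{Tetrad gravity with fermions}, arXiv:2612.50824.
\bibitem{HKT} S.~A. Hojman, K. Kucha\v{r} and C. Teitelboim, \emph{Geometrodynamics regained}, Ann. Phys. \textbf{96} (1976) 88.
\bibitem{Teit} C. Teitelboim, \emph{The Hamiltonian structure of space-time}, in \emph{General Relativity and Gravitation}, vol.~1, ed. A. Held, Plenum (1980).
\bibitem{BFO} J. Barbour, B.~Z. Foster and N. \'O Murchadha, \emph{Relativity without relativity}, Class. Quantum Grav. \textbf{19} (2002) 3217.
\bibitem{AM} E. Anderson and F. Mercati, \emph{Classical Machian resolution of the spacetime reconstruction problem}, arXiv:1311.6541.
\bibitem{DS} S. Deser and \"O. Sar{\i}o\u{g}lu, \emph{Hamiltonian electric/magnetic duality and Lorentz invariance}, arXiv:hep-th/9712067.
\bibitem{Anderson} E. Anderson, \emph{On the recovery of geometrodynamics from two different sets of first principles}, arXiv:gr-qc/0511070, Sec.~5.1.
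\bibitem{Kuchar} K. Kucha\v{r}, \emph{Kinematics of tensor fields in hyperspace II} and \emph{Dynamics of tensor fields in hyperspace III}, J. Math. Phys. \textbf{17} (1976) 792 and 801.
\bibitem{Barbero} J.~F. Barbero G., \emph{Real Ashtekar variables for Lorentzian signature space-times}, Phys. Rev. D \textbf{51} (1995) 5507.
\bibitem{JS} K. Johnson and E.~C.~G. Sudarshan, \emph{Inconsistency of the local field theory of charged spin 3/2 particles}, Ann. Phys. \textbf{13} (1961) 126.
\bibitem{PR} A. Perez and C. Rovelli, \emph{Physical effects of the Immirzi parameter in loop quantum gravity}, Phys. Rev. D \textbf{73} (2006) 044013.
\bibitem{FMT} L. Freidel, D. Minic and T. Takeuchi, \emph{Quantum gravity, torsion, parity violation and all that}, Phys. Rev. D \textbf{72} (2005) 104002.
\bibitem{Hermann} R. Hermann, \emph{The formal linearization of a semisimple Lie algebra of vector fields about a singular point}, Trans. Amer. Math. Soc. \textbf{130} (1968) 105.
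\bibitem{Kostant} B. Kostant, \emph{Graded manifolds, graded Lie theory, and prequantization}, Lecture Notes in Math. \textbf{570} (1977) 177.
\end{thebibliography}

\end{document}
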